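\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{enonce}{}[section]
\newtheorem{theo}[enonce]{Theorem}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{fact}[enonce]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[enonce]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[enonce]{Remark}

\title{A short proof of the conformal classification of Lorentzian tori with Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.\ Mounoud proved that the conformal geometry of a Lorentzian torus with a Killing field is governed by a vector field on the circle. We give a short proof of his theorem, carried out on the torus itself. One implication is an explicit change of metric. The other rests on a Fourier expansion along the orbits of the Killing field.
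\end{abstract}

\section{Introduction}

A conformal Lorentzian structure on an oriented surface amounts to a pair of transverse foliations, so a simple classification can only be expected in the presence of symmetry. The first case to consider is that of a torus with a (non zero) Killing field $K$. These tori were described by S\'anchez \cite{San} and classified up to isometry by Bavard and Mounoud \cite{BM}. When $K$ changes type, its orbits are closed and its squared norm, read in a natural transverse coordinate, is a periodic function $f$. The torus is then locally modeled on a surface $E_f$ that depends only on $f$, called the universal extension.

Write $\Per(f)$ for the set of positive periods of $f$. For $P\in\Per(f)$, write $X_{f,P}$ for the vector field $f(t)\partial_t$ on $\R/P\Z$. Motivated by Mehidi's work \cite{Meh} on conjugate points, Mounoud obtained the following result.

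\begin{theo}[{\cite[Theorem 1.1]{Mou}}]\label{main}
Let $f,g:\R\to\R$ be smooth, periodic and of non constant sign, and let $T$ be a torus locally modeled on $E_f$. The following are equivalent:
\begin{enumerate}
\item some finite cover of $T$ is conformal to a torus locally modeled on $E_g$;
\item the fields $X_{f,P}$ and $aX_{g,Q}$ are diffeomorphic for some $P\in\Per(f)$, $Q\in\Per(g)$ and $a\neq0$.
\end{enumerate}
\end{theo}

Our conventions are those of \cite{Mou}. Two metrics are conformal when they have the same lightlike cones, so the conformal factor may be negative. Zero counts as a sign, so the hypothesis on $f$ means that it vanishes somewhere but not everywhere. Nothing else is assumed about its zeros.

The only earlier proof we know is that of \cite{Mou}; the theorem is quoted from there in the recent paper \cite[Appendix B]{GM}. For $2\Rightarrow1$, that proof builds a conformal map $E_f\to E_g$ by gluing ribbons, extends it across the saddle points by linearizing hyperbolic zeros, and compares the isometry groups of the two spaces. For $1\Rightarrow2$, it applies Szekeres' theorem \cite{Sze} on possibly non Hausdorff leaf spaces, and then cuts the tori into ribbons.

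None of these steps is needed here. Let $J$ be the involution equal to $+1$ on one lightlike direction and to $-1$ on the other. Our starting point is that $X_{f,P}$ is the projection of $JK$ to the circle of orbits of $K$. It therefore depends only on $K$ and on the conformal structure. It remains to see that the conformal structure determines $K$ up to conjugacy and scale, which we do in section \ref{sect_conf} by calculus alone. The other implication is obtained by multiplying the metric by the derivative of the given circle diffeomorphism. The only property of $E_f$ that we import is the isometric statement of \cite{BM} that says which tori are modeled on it.

Several ideas come from earlier work. The conformal factor used in section \ref{sect_res} appears, for ribbons, in \cite[\S2]{Mou}; we observe that it makes sense on the torus. The plan of first matching the Killing fields, one lightlike direction at a time, is that of \cite[Proposition 5.7]{Mou}. Lemma \ref{lem_fourier} is an infinitesimal substitute for the uniqueness theorems of Szekeres and Kopell \cite{Sze,Kop}. Finally, the conjugacy in Proposition \ref{prop_K} comes from the classical averaging solution of a cohomological equation over a periodic flow. The results of \cite{Mou} on non compact surfaces are neither used nor reproved.

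\section{The circle of orbits}\label{sect_circle}

All objects are smooth. Let $(T,m)$ be a Lorentzian torus. As $T$ is orientable, the lightlike directions form two line fields $N_+$ and $N_-$. We decompose vectors accordingly as $V=V_++V_-$, and set $JV=V_+-V_-$. Conformal metrics share $N_\pm$ and $J$. Up to sign, $m(\cdot,J\cdot)$ is the area form of $m$. Hence the $1$-form $m(K,J\cdot)$ is closed for any Killing field $K$.

\begin{defi}[see \cite{BM}]
The torus $(T,m)$ is \emph{of class $[f]$} if there exist a non zero Killing field $K$ on $T$ and a function $y$ on its universal cover such that
\begin{equation}\label{eq_class}
dy=m(K,J\cdot)\qquad\text{and}\qquad m(K,K)=f\circ y .
\end{equation}
\end{defi}

This does not depend on the labeling of $N_\pm$, since $K$ can be replaced by $-K$. It also passes to finite covers. From now on, $f$ and $g$ are as in Theorem \ref{main}. Evaluating $dy$ on $K$ and on $JK$ gives
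\begin{equation}\label{eq_JK}
dy(K)=0\qquad\text{and}\qquad dy(JK)=f\circ y .
\end{equation}
The next lemma is known \cite{San,BM}; we include its proof.

\begin{lem}\label{lem_circle}
If $T$ is of class $[f]$, then $K$ has no zero and its flow is periodic. Moreover, for some $P_T\in\Per(f)$, the function $y$ induces a fibration $T\to\R/P_T\Z$ whose fibers are the orbits of $K$.
\end{lem}

\begin{proof}
At a zero, the linear part of $K$ is a non zero element of $\mathfrak{so}(1,1)$, so the index is $-1$. By the Poincar\'e--Hopf theorem there is no zero. Thus the closed form $dy$ vanishes nowhere on $T$, and its group of periods $\Lambda$ is non trivial. It follows that $y$ is onto $\R$ and, by \eqref{eq_class}, that $f$ is $\Lambda$-invariant. As $f$ is not constant, $\Lambda=P_T\Z$ with $P_T\in\Per(f)$.

The submersion $T\to\R/P_T\Z$ induced by $y$ is proper and onto on fundamental groups, so it is a fibration with connected fibers. By \eqref{eq_JK}, these are the orbits of $K$. Near a given orbit, one of the line fields $N_\pm$ is transverse to $K$. Its section $L$ defined by $dy(L)=1$ commutes with $K$, so nearby orbits have the same period. Hence all orbits do.
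\end{proof}

The link with the universal extensions is the following.

\begin{prop}[Bavard--Mounoud]\label{prop_BM}
A torus of class $[f]$ is locally modeled on $E_f$. Conversely, a torus locally modeled on $E_f$ has a cover of degree at most $2$ that is of class $[f]$.
\end{prop}

The first assertion is the case of tori in \cite[Th\'eor\`eme 1.4(1)]{BM}. For the second, $E_f$ itself carries a pair $(K,y)$ satisfying \eqref{eq_class}, by \cite[Th\'eor\`eme 1.1]{BM}, and the changes of charts preserve $K$ up to sign. One pulls this pair back by the developing map; the cover removes the sign ambiguity.

\begin{rema}
The first assertion only records an atlas. With $L$ as in the proof of Lemma \ref{lem_circle}, we have $m(K,L)=\pm1$. In local coordinates such that $\partial_x=\pm K$ and $\partial_y=L$, the metric thus reads $f(y)dx^2+2dxdy$. Two such charts differ by a translation $(x,y)\mapsto(x+t,y+kP_T)$, $k\in\Z$, possibly composed, where $f\ne0$, with a reflection $(x,y)\mapsto(2F(y)-x,y)$, $F$ being a primitive of $-1/f$. The space $E_f$ is an extension of $(\R^2,f(y)dx^2+2dxdy)$ in which these maps become global isometries.
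\end{rema}

\section{Conformal vector fields}\label{sect_conf}

A vector field is conformal if its flow preserves $N_+$ and $N_-$. Take local coordinates $(u,v)$ with $N_+=\R\partial_u$ and $N_-=\R\partial_v$. The conformal fields are those of the form $A(u)\partial_u+B(v)\partial_v$. This makes the following fact immediate; it also holds with $+$ and $-$ exchanged, as does Lemma \ref{lem_fourier}.

\begin{fact}\label{fact}
Let $V$ and $W$ be conformal vector fields.
\begin{enumerate}
\item The fields $V_\pm$ are conformal and $[V_+,W_-]=0$. In particular $[V,V_+]=0$ and $[V,W]=[V_+,W_+]+[V_-,W_-]$.
\item On $\{V_+\neq0\}$ we have $W_+=rV_+$, with $dr(N_-)=0$.
\item On $\{V_+\neq0\}$, the field $V$ is transverse to $N_-$. So a function annihilated there by $V$ and by $N_-$ is locally constant.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem_fourier}
Let $K$ be a Killing field with periodic flow on a Lorentzian torus $T$, and let $W$ be a conformal field. If $K_+$ has a zero, then $[K_+,W_+]=0$.
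\end{lem}

\begin{proof}
Rescale $K$ so that its flow $\phi^t$ is $2\pi$-periodic. This flow preserves $K_+$ and the area. Hence it preserves the open set $U=\{K_+\neq0\}$ and the real function $\lambda=\dv K_+$. On $U$, write $W_+=rK_+$. Since $dr(N_-)=0$, we have
\begin{equation}\label{eq_div}
\dv W_+=K_+r+\lambda r=Kr+\lambda r\qquad\text{on }U.
\end{equation}
For a function $h$ on $U$ or on $T$, let $h_n=\frac1{2\pi}\int_0^{2\pi}e^{-int}\,h\circ\phi^t\,dt$ be its $n$-th Fourier coefficient along the orbits. It satisfies $(Kh)_n=Kh_n=in\,h_n$. Fix $n\neq0$. By \eqref{eq_div},
\[
r_n=\frac{(\dv W_+)_n}{in+\lambda}\qquad\text{on }U .
\]
The right hand side is smooth on the whole of $T$, and we use it to extend $r_n$.

As $\phi^t$ preserves $N_-$, we have $dr_n(N_-)=0$ on $U$. Therefore $K_+r_n=in\,r_n$ on $U$, and by continuity on $\overline U$. Since $K_+$ vanishes on $\partial U$, so does $r_n$. On the other hand, $|r_n|^2$ is annihilated on $U$ by $K$ and by $N_-$, so it is constant on each component of $U$. Because $U\neq T$, each component has a boundary point, which lies in $\partial U$. Hence $r_n=0$ on $U$.

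This holds for all $n\neq0$, so $K_+r=Kr=0$. Thus $[K_+,W_+]=(K_+r)K_+$ vanishes on $U$, and then on $\overline U$. On the open set $T\smallsetminus\overline U$ the bracket vanishes because $K_+$ does.
\end{proof}

\begin{prop}\label{prop_K}
Let $m$ and $m'$ be conformal metrics on a torus $T$, of classes $[f]$ and $[g]$, with Killing fields $K$ and $K'$. There exist a diffeomorphism $\Phi$ of $T$ preserving $N_+$ and $N_-$, and a constant $c\neq0$, such that $\Phi_*K'=cK$.
\end{prop}

\begin{proof}
Both flows are periodic, and we rescale $K'$ so that its flow $\theta^t$ has period $1$. As $f$ has a zero, $K$ is lightlike somewhere. So one of $K_\pm$ has a zero, say $K_-$, and Lemma \ref{lem_fourier} gives $[K_-,K'_-]=0$.

\medskip\noindent
\emph{Step 1: we find $\Phi$ such that $[K,\Phi_*K']=0$.}
If $K_+$ or $K'_+$ has a zero, then Lemma \ref{lem_fourier}, applied to $m$ or to $m'$, gives $[K_+,K'_+]=0$, and we take $\Phi=\mathrm{id}$. Otherwise $K'_+=rK_+$ on $T$, where $r$ has no zero and $dr(N_-)=0$. Set
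\[
b=\int_0^1 r\circ\theta^t\,dt\qquad\text{and}\qquad s=-\int_0^1 t\;r\circ\theta^t\,dt .
\]
Both functions are annihilated by $N_-$. Moreover $K'b=0$, so $b$ is a non zero constant by Fact \ref{fact}. An integration by parts gives $K'_+s=K's=b-r$.

Let $\psi^t$ be the flow of $K_+$; it preserves $N_\pm$, $K_+$ and $K'_-$. Define $\Phi(p)=\psi^{s(p)}(p)$, so that
\[
d_p\Phi(V)=d_p\psi^{s(p)}(V)+ds(V)\,K_+(\Phi(p)).
\]
On $N_-$ the last term is zero. So $d\Phi$ maps $N_-$ isomorphically to $N_-$ and sends $K'_-$ to $K'_-$. It also sends $K'_+=rK_+$ to $(r+K'_+s)K_+=bK_+$. Thus $\Phi$ is a local diffeomorphism preserving $N_\pm$. It is a covering of $T$ homotopic to the identity, hence a diffeomorphism. Finally, $\Phi_*K'=bK_++K'_-$ commutes with $K$.

\medskip\noindent
\emph{Step 2: the field $W=\Phi_*K'$ is a constant multiple of $K$.}
The commuting periodic flows of $K$ and $W$ define an action of $S^1\times S^1$ that preserves $K$ and $N_\pm$. If $K$ and $W$ were independent at some point, the orbit of this point would be open and compact, hence equal to $T$. Then $K$ would be lightlike everywhere or nowhere, contrary to the hypothesis on $f$. So $W=cK$ for a nowhere zero function $c$, and $Kc=0$ because $[K,W]=0$. By Fact \ref{fact}, $c$ is locally constant on $\{K_+\neq0\}$ and on $\{K_-\neq0\}$. These two open sets cover $T$, so $c$ is constant.
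\end{proof}

\section{The result}\label{sect_res}

\begin{proof}[Proof of Theorem \ref{main}]
$1\Rightarrow2$. By Proposition \ref{prop_BM}, some finite cover of $T$ carries two conformal metrics $m$ and $m'$ of classes $[f]$ and $[g]$. Let $(K,y)$ and $(K',y')$ be the corresponding pairs. Transporting $(m',K',y')$ by the map $\Phi$ of Proposition \ref{prop_K}, we may assume that $K'=cK$.

By Lemma \ref{lem_circle}, $y$ and $y'$ induce fibrations over circles $\R/P\Z$ and $\R/Q\Z$, with $P\in\Per(f)$ and $Q\in\Per(g)$. They have the same fibers, so $y'=\varphi\circ y$ for a diffeomorphism $\varphi:\R/P\Z\to\R/Q\Z$. By \eqref{eq_JK}, $y$ projects $JK$ to $X_{f,P}$, and $y'$ projects $JK'=c\,JK$ to $X_{g,Q}$. Hence $\varphi_*X_{f,P}=c^{-1}X_{g,Q}$.

\medskip\noindent
$2\Rightarrow1$. Lift a diffeomorphism sending $X_{f,P}$ to $aX_{g,Q}$ to a map $\varphi:\R\to\R$. Its derivative $\dot\varphi$ is $P$-periodic, has no zero, and satisfies
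\[
\dot\varphi\,f=a\,g\circ\varphi .
\]
After passing to a finite cover, we may assume that $(T,m)$ is of class $[f]$. Both $P$ and $P_T$ are multiples of the least period of $f$. So the deck transformations that change $y$ by a multiple of $P$ form a subgroup of finite index. On the corresponding cover $\widehat T$, the function $\dot\varphi(y)$ is well defined. Set
\[
m'=a\,\dot\varphi(y)\,m,\qquad K'=K/a,\qquad y'=\varphi(y).
\]
The metric $m'$ is conformal to $m$, and $K'$ is a Killing field of $m'$ because $Ky=0$. Moreover
\[
m'(K',J\cdot)=\dot\varphi(y)\,dy=dy'
\qquad\text{and}\qquad
m'(K',K')=\frac{\dot\varphi(y)f(y)}{a}=g(y').
\]
Thus $(\widehat T,m')$ is of class $[g]$, and it is locally modeled on $E_g$ by Proposition \ref{prop_BM}.
\end{proof}

\begin{rema}
The proof keeps track of the covers. A torus $T$ of class $[f]$ is itself conformal to a torus of class $[g]$ if and only if $X_{f,P_T}$ is diffeomorphic to $aX_{g,Q}$ for some $Q\in\Per(g)$ and $a\neq0$.
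\end{rema}

\begin{thebibliography}{9}

\bibitem{BM} Ch.\ Bavard and P.\ Mounoud, \emph{Extensions maximales et classification des tores lorentziens munis d'un champ de Killing}, Ann.\ Inst.\ Fourier \textbf{70} (2020), 67--168. Theorem numbers refer to arXiv:1510.01253.

\bibitem{GM} N.\ Gourmelon and P.\ Mounoud, \emph{Foliations on closed surfaces, I}, arXiv:2612.34645 (2026).

\bibitem{Kop} N.\ Kopell, \emph{Commuting diffeomorphisms}, in Global Analysis, Proc.\ Sympos.\ Pure Math.\ XIV, Amer.\ Math.\ Soc., 1970, 165--184.

\bibitem{Meh} L.\ Mehidi, \emph{On the existence and stability of two-dimensional Lorentzian tori without conjugate points}, Geom.\ Dedicata \textbf{217} (2023), article 90.

\bibitem{Mou} P.\ Mounoud, \emph{Conformal class of Lorentzian surfaces with Killing fields}, arXiv:2311.05211 (2023).

\bibitem{San} M.\ S\'anchez, \emph{Structure of Lorentzian tori with a Killing vector field}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{349} (1997), 1063--1080.

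\bibitem{Sze} G.\ Szekeres, \emph{Regular iteration of real and complex functions}, Acta Math.\ \textbf{100} (1958), 203--258.

\end{thebibliography}

\end{document}
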